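\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\LG}{\mathsf{LG}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\DLP}{\mathsf{DLP}}
\newcommand{\Ffs}{\mathbf F_{\mathrm{fs}}(\ZZ)}

\title{Conjugacy in free $\ell$-groups is decidable,\\ admissibility in $\ell$-pregroups is not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the conjugacy problem for free lattice-ordered groups is decidable: conjugate elements have a conjugator whose size is bounded by an explicit function of their sizes. The proof also determines the centralizer of every element and shows that roots are unique. In the opposite direction, the quasi-equational theory of a free $\ell$-group of rank at least two is undecidable, and so are those of the free $n$-periodic and free distributive $\ell$-pregroups of such ranks. Thus each of these varieties has a decidable equational theory but an undecidable admissibility problem.
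\end{abstract}

\section{Introduction}

A \emph{lattice-ordered pregroup}, or \emph{$\ell$-pregroup}, consists of a lattice and a monoid on the same set, with order-preserving multiplication, together with two unary operations subject to
\[
a^\ell a\le 1\le aa^\ell \quad\text{and}\quad aa^r\le 1\le a^ra .
\]
When the two operations coincide we obtain the variety $\LG$ of $\ell$-groups. The equation $x^{\ell^n}\approx x^{r^n}$ defines the variety $\LP_n$ of \emph{$n$-periodic} $\ell$-pregroups, and lattice distributivity defines $\DLP$. By \cite{GJ}, $\LG=\LP_1\subseteq\LP_n\subseteq\DLP$.

All these varieties have decidable equational theories. This is due to Holland and McCleary \cite{HM} for $\LG$, and to Galatos and Gallardo \cite{GG1,GG2} for $\DLP$ and $\LP_n$. The reason is that the value of a term at a point of a chain depends on only a finite part of the action. Galatos and Santschi \cite{GS2} develop this locality into a method of \emph{simulation}, which they apply to the subvarieties of $\DLP$ and to its decision problem. Such results let us check a proposed solution of an equation in a free algebra. Here we ask whether one can decide that a solution \emph{exists}.

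The basic instance is the conjugacy problem: given $u$ and $v$ in a free $\ell$-group, is there a $g$ with $gvg^{-1}=u$? To our knowledge this has been open since the word problem was solved in 1979; see \cite{Mc} for a survey of free $\ell$-groups. Our main result, Theorem~\ref{t:main}, is that it is decidable. We also show that the centralizer of any element $v$ is the direct product of a free abelian group of finite rank and the group of elements disjoint from $v$. The closest earlier work we know is that of Arora and McCleary \cite{AM}, who studied disjoint decompositions and the centralizers of particular elements.

For free groups, Makanin \cite{Ma} proved that the whole universal theory is decidable. Our second result, Theorem~\ref{t:adm}, shows that the analogue fails for $\LG$, for every $\LP_n$, and for $\DLP$. Already the quasi-equations true in the free algebras, that is, the \emph{admissible rules}, form an undecidable set. This differs from the theorem of Glass and Gurevich \cite{GlGu}, which concerns quasi-equations true in all $\ell$-groups. Undecidability of the full first-order theory is known for free \emph{abelian} $\ell$-groups of finite rank at least three \cite{GMP}. Decidable modal logics with undecidable admissibility appear in \cite{Ch,WZ}.

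For the main theorem we let the free $\ell$-group act on left-ordered copies of the free group, following Conrad \cite{Co}, and use the diagrams of \cite{HM}. These are set up in Section~\ref{s:prelim}. An orbit of $v$ is then a walk in the Cayley tree, and in Section~\ref{s:orbits} we show that the order prevents this walk from turning back far. It follows that, for each single order, a conjugator becomes a short word after multiplication by a power of $v$. In Section~\ref{s:walls} we show that this word survives all changes of the order outside a ball of computable radius. An elementary change disturbs only one half of an orbit, and the conjugator can be recovered from the other half. Recovering a conjugator along an orbit is a familiar device in one-dimensional dynamics; see \cite{KM}. Section~\ref{s:main} assembles the local words into a bounded conjugator, and Section~\ref{s:cent} treats centralizers.

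Section~\ref{s:adm} is independent of Sections~\ref{s:orbits}--\ref{s:cent}. There we use ideas from \cite{GS2} to describe the admissible rules of $\DLP$, and then encode halting computations in the free algebras.

\section{Preliminaries}\label{s:prelim}

Until the end of Section~\ref{s:cent}, $X$ is a finite nonempty set, $\Gamma$ is the free group on $X$, and $G\supseteq\Gamma$ is the free $\ell$-group on $X$. A \emph{letter} is an element of $X\cup X^{-1}$. We write $\|a\|$ for the length of $a\in\Gamma$ and put $B_n=\{a:\|a\|\le n\}$.

An element of $G$ has \emph{radius at most $n$} if it lies in the sublattice generated by $B_n$. This sublattice is finite, by distributivity. Every term can be effectively rewritten as a join of meets of group words, so a bound on its radius can be computed. Radius is preserved by inversion and is subadditive on products.

A \emph{$\Gamma$-chain} is a chain on which $\Gamma$ acts on the left by order automorphisms. The action extends to $G$, with pointwise joins and meets. If $w$ has radius at most $n$, then $wp\in B_np$ for every point $p$. An order-preserving $\Gamma$-equivariant map is also $G$-equivariant. By Holland's embedding theorem \cite{Ho}, elements of $G$ that act in the same way on all $\Gamma$-chains are equal. The \emph{support} of $w$ in a $\Gamma$-chain is the set of points that it moves.

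The \emph{graph} of a $\Gamma$-chain has an edge from $p$ to $xp$ for each point $p$ and each $x\in X$. Loops and parallel edges are allowed, and paths may use edges in either direction. A \emph{branch} is a set of vertices that spans a tree and is joined to its complement by exactly one edge. The \emph{depth} of a vertex in a branch is its distance to the complement.

A left order $\prec$ on $\Gamma$ makes $\Gamma$ itself a $\Gamma$-chain. We write $w_\prec\in\Gamma$ for the image of the point $1$ under $w\in G$. The graph of this chain is the Cayley tree, which we root at $1$. For $a\ne1$, the set $W(a)$ consisting of $a$ and its descendants is a branch, and so is its complement.

A \emph{partial chain} is a finite chain with a strictly increasing partial map for each $x\in X$; the letter $x^{-1}$ acts by the inverse map. Let $T$ be a finite subtree of $\Gamma$ containing $1$. A \emph{diagram} on $T$ is a total order $C$ that makes $T$ a partial chain under left multiplication. A point $p$ of a $\Gamma$-chain is \emph{compatible} with $C$ if $a\le_Cb$ implies $ap\le bp$. It \emph{induces} $C$ if $a<_Cb$ implies $ap<bp$.

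\begin{lemma}\label{l:ext}\hfill
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every partial chain extends to a $\Gamma$-chain whose graph is obtained by attaching branches. It also extends to an action on $\RR$ by piecewise linear maps with finitely many pieces.
\item If $p$ is compatible with a diagram $C$, then $C$ extends to a left order on $\Gamma$ for which $a\mapsto ap$ is order-preserving.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If a letter $x$ is undefined at $q$, add a new point $xq$. Place it above all $xq'$ with $q'<q$ and below all $xq'$ with $q'>q$. Repeat this so that every undefined value is eventually supplied. For the second statement, embed the finite chain in $\RR$ and interpolate linearly.

(ii) It suffices to extend $C$ from $T$ to $T\cup\{b\}$, preserving compatibility, where $b=xa\notin T$ for a letter $x$ and $a\in T$. We must place $b$ above two kinds of elements of $T$: those of the form $xa'$ with $a'<_Ca$, and those $e$ with $ep<bp$. The upper bounds are dual. A lower and an upper bound of the first kind are correctly ordered because $C$ is a diagram. In every other case the lower bound $e$ and the upper bound $e'$ satisfy $ep\le bp\le e'p$ with at least one strict inequality, so $e<_Ce'$. Hence there is a place for $b$.
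\end{proof}

Applying (ii) to the one-point chain shows that every diagram extends to a left order. Applying it to $T=\{1\}$ shows that every point is compatible with some diagram on each $B_n$.

We say that $w$ \emph{equals $a$ on $C$} if $w_\prec=a$ for every left order extending $C$. By (ii) and equivariance,
\begin{equation}\label{e:compat}
\text{if $w$ equals $a$ on $C$ and $p$ is compatible with $C$, then $wp=ap$.}
\end{equation}
Suppose that $w$ has radius at most $n$ and $C$ is a diagram on $B_n$. Evaluating a lattice expression for $w$ in $C$ gives an element $w_C\in B_n$ such that $w$ equals $w_C$ on $C$. Thus $w=1$ iff $w_C=1$ for all $C$, which is the solution of the word problem in \cite{HM}. It also follows that the piecewise linear actions in (i) separate the elements of $G$.

The next lemma assembles locally given words into one element of bounded radius.

\begin{lemma}\label{l:interp}
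Let $\mathcal A$ be a nonempty set of diagrams on $B_n$, and let $a_C\in B_n$ for $C\in\mathcal A$. Suppose that in every action on $\RR$, whenever $p<q$ induce $C,D\in\mathcal A$ respectively, we have $a_Cp\le a_Dq$. Then some $w\in G$ of radius at most $|B_n|^2$ equals $a_C$ on each $C\in\mathcal A$.
\end{lemma}

\begin{proof}
Fix $C,D\in\mathcal A$. Let $Z\subseteq B_n\times B_n$ be the set of pairs reachable from $(1,1)$ by the following moves:
\begin{itemize}
\item pass from $(a,b)$ to $(a',b')$, where $a'\le_Ca$ and $b\le_Db'$;
\item pass from $(a,b)$ to $(xa,xb)$, where $x$ is a letter and $xa,xb\in B_n$.
\end{itemize}
Order the disjoint union of $(B_n,C)$ and $(B_n,D)$ by putting $a$ in the first copy below $b$ in the second if $(a,b)\in Z$, and above it otherwise. Closure under the first move makes this a total order. Closure under the second, for $x$ and $x^{-1}$, makes it a partial chain. Realize it on $\RR$. The two copies of $1$ become points $p<q$ inducing $C$ and $D$, so the hypothesis gives $(a_C,a_D)\in Z$.

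This pair is reached in at most $|B_n|^2$ moves. Let $d_{CD}$ be the product of the letters used, with later letters on the left. By induction on the moves, $a_C\preceq d_{CD}$ in every left order extending $C$, and $d_{CD}\preceq a_D$ in every left order extending $D$.

Put $w=\bigvee_C\bigwedge_Dd_{CD}$. In an order extending $E\in\mathcal A$, the meet indexed by $E$ is at least $a_E$. The meet indexed by any $C$ is at most $d_{CE}\preceq a_E$. So $w$ equals $a_E$ on $E$.
\end{proof}

\section{Orbits in trees}\label{s:orbits}

Fix $u,v\in G$ of radius at most $\rho$, where $\rho\ge1$ and $v\ne1$. A \emph{conjugator} is an element $g\in G$ with $gv=ug$. If $g$ is a conjugator, then so is $gv^m=u^mg$ for every $m\in\ZZ$. We use the constants
\[
K=\rho\,|B_{2\rho}|,\qquad L=K+\rho,\qquad R=L+K+2\rho+1.
\]
They do not depend on any conjugator.

We first show that an orbit which goes deep into a branch never comes back.

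\begin{lemma}\label{l:return}
Let $w$ have radius at most $\rho$, let $p$ be a point of a $\Gamma$-chain, and let $W$ be a branch of its graph. If $i<j<k$, $w^jp\in W$, and $w^ip,w^kp\notin W$, then $w^jp$ has depth at most $K$.
\end{lemma}

\begin{proof}
The sequence $p_m=w^mp$ is strictly monotone, and consecutive terms are at distance at most $\rho$. Let $e_1,\dots,e_n=p_j$ be the path in $W$ from its vertex of depth $1$ to $p_j$. Let $W_h\subseteq W$ be the branch rooted at $e_h$, and let $[i_h,k_h]$ be the maximal interval containing $j$ on which $p_m\in W_h$. These intervals are finite and decrease with $h$.

Both $p_{i_h}$ and $p_{k_h}$ are at distance less than $\rho$ from $e_h$. So there is $a_h\in B_{2\rho}$ with $a_hp_{i_h}=p_{k_h}$. Moreover, if $h'\ge h+\rho$, then neither point lies in $W_{h'}$, whence
\[
i_h<i_{h'}\le k_{h'}<k_h.
\]
If $n>K$, two of the $|B_{2\rho}|+1$ indices $1,1+\rho,\dots,1+K$, say $h<h'$, satisfy $a_h=a_{h'}$. This element sends $p_{i_h},p_{i_{h'}}$ to $p_{k_h},p_{k_{h'}}$ and so reverses their order, a contradiction.
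\end{proof}

\begin{lemma}\label{l:ends}
Let $g$ be a conjugator and let $\prec$ be a left order with $v_\prec\ne1$. In the chain $(\Gamma,\prec)$ put $p_i=v^i(1)$ and $q_i=g(p_i)=u^i(g_\prec)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each $n>K$ there are distinct $a_+,a_-$ of length $n$ such that $p_i,q_i\in W(a_+)$ and $p_{-i},q_{-i}\in W(a_-)$ for all large $i$.
\item There is $m\in\ZZ$ with $(gv^m)_\prec\in B_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $p_i$ are distinct, so $\|p_i\|\to\infty$ as $i\to\pm\infty$. The distances from $p_i$ to $p_{i+1}$ and to $q_i$ are bounded, since $v$ and $g$ have finite radius. Hence in each direction both sequences eventually stay in one branch $W(a_\pm)$ with $\|a_\pm\|=n$. The point $p_0=1$ has depth $n>K$ in the complement of $W(a_+)$, so $a_+\ne a_-$ by Lemma~\ref{l:return}.

(ii) Take $n=K+1$, and choose $m$ with $q_{m-1}\notin W(a_+)$ and $q_m\in W(a_+)$. These two points are at distance at most $\rho$, so $\|q_m\|\le K+\rho$.
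\end{proof}

\section{Crossing walls}\label{s:walls}

We now show that the short word in Lemma~\ref{l:ends}(ii) persists as long as the order on $B_R$ is unchanged.

A \emph{wall} is a $\Gamma$-chain with a base point $p$ whose graph is connected and has exactly one cycle. The stabilizer of $p$ in $\Gamma$ is the fundamental group of the graph, so it is infinite cyclic. Each of its two generators $h$ gives a left order
\[
a\prec b\iff ap<bp,\ \text{ or }\ a^{-1}b=h^j\text{ for some }j>0.
\]
We call these two orders the \emph{sides} of the wall. For both, the map $a\mapsto ap$ is order-preserving.

\begin{lemma}\label{l:connected}
Let $C$ be a diagram on $B_n$. Let $\varphi$ be a function on the left orders extending $C$ that depends only on their restrictions to some fixed finite set. If $\varphi$ agrees on the two sides of every wall whose base point induces $C$, then $\varphi$ is constant.
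\end{lemma}

\begin{proof}
Let $T\supseteq B_n$ be a minimal finite subtree such that $\varphi$ depends only on the diagram on $T$. Suppose that $T\ne B_n$. Choose a leaf $b\in T\setminus B_n$, put $T_0=T\setminus\{b\}$, and write $b=xa$ with $a\in T_0$ and $x$ a letter.

Fix a diagram on $T_0$ extending $C$. Its extensions to $T$ are obtained by placing $b$ above all $xa'$ with $a'<a$ and below all $xa'$ with $a'>a$, where $a',xa'\in T_0$. The permitted places are therefore consecutive. Consider two of them that are separated by a single element $e\in T_0$.

The element $e$ lies strictly between the same bounds. So if we let $x$ send $a$ to $e$, then $T_0$ becomes a partial chain with exactly one cycle. By Lemma~\ref{l:ext}(i) it extends to a wall with base point $p=1$. This point induces the given diagram on $T_0$, and $bp=ep$. The two sides of the wall place $b$ immediately below and immediately above $e$ in $T$. Hence $\varphi$ has the same value for the two places.

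Thus $\varphi$ depends only on the diagram on $T_0$, contradicting minimality.
\end{proof}

Call a diagram $C$ on a ball $B_n$, where $n\ge\rho$, \emph{active} if $v_C\ne1$.

\begin{lemma}\label{l:wall}
Let $g$ be a conjugator, and let $\prec,\prec'$ be the sides of a wall whose base point $p$ induces an active diagram on $B_R$. If $g_\prec\in B_L$, then $g_{\prec'}=g_\prec$.
\end{lemma}

\begin{proof}
Call a point $q$ of the wall \emph{$n$-regular} if $a\mapsto aq$ is injective on $B_n$. Equivalently, no nontrivial element of $B_{2n}$ fixes $q$. If $bp$ is $n$-regular, then $\prec$ and $\prec'$ agree on $B_nb$. In that case each element of radius at most $n$ has the same value at $b$ for both orders.

Let $Z$ be the cycle of the wall. A nontrivial element fixing $q$ labels a closed path at $q$ that uses every edge of $Z$. So if $q$ is not $n$-regular, then $Z$ has length at most $2n$ and $q$ is within distance $n$ of $Z$. In particular, all but finitely many points are $n$-regular.

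We claim that there is $a\in\Gamma$ of length $L+K+1$ such that
\begin{equation}\label{e:regular}
bp\text{ is $\rho$-regular for every }b\notin W(a).
\end{equation}
If all points are $\rho$-regular, any $a$ will do. Otherwise $Z$ has length at most $2\rho$. Let $z\in\Gamma$ label the shortest path from $p$ to $Z$. Then a nontrivial element of length at most $2\|z\|+2\rho$ fixes $p$. Since $p$ is $R$-regular,
\[
\|z\|>R-\rho=L+K+1+\rho.
\]
Let $a$ be the ancestor of $z$ of length $L+K+1$. If $b\notin W(a)$, the path from $p$ labelled by $b$ follows the path to $Z$ for fewer than $\|a\|$ steps, and afterwards only moves away from $Z$. Hence $bp$ is at distance greater than $\rho$ from $Z$. This proves \eqref{e:regular}.

Define $p_i$ and $q_i$ as in Lemma~\ref{l:ends}, using $\prec$. Let $a_0$ be the ancestor of $a$ of length $L+1$. Both $p_0$ and $q_0$ lie outside $W(a_0)$, and every point of $W(a)$ has depth greater than $K$ in $W(a_0)$. By Lemma~\ref{l:return}, a forward or backward half of either sequence that meets $W(a)$ stays in $W(a_0)$ from then on. By Lemma~\ref{l:ends}(i), this can happen in at most one of the two directions. So there is $\varepsilon\in\{1,-1\}$ such that
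\[
p_{\varepsilon i},\,q_{\varepsilon i}\notin W(a)\qquad\text{for all }i\ge0.
\]

By \eqref{e:regular} and induction on $i$, the equalities $p_{\varepsilon i}=v^{\varepsilon i}(1)$ and $q_{\varepsilon i}=u^{\varepsilon i}(q_0)$ hold in $(\Gamma,\prec')$ as well. Since $p$ induces an active diagram, $vp\ne p$. So the images $v^{\varepsilon i}p$ of the $p_{\varepsilon i}$ in the wall are distinct. Choose $i\ge0$ such that this image is $n$-regular, where $n$ bounds the radius of $g$. Then $g(p_{\varepsilon i})=q_{\varepsilon i}$ holds for both orders. Computing in $(\Gamma,\prec')$, we get
\[
u^{\varepsilon i}(g_{\prec'})=g(v^{\varepsilon i}(1))=g(p_{\varepsilon i})=q_{\varepsilon i}=u^{\varepsilon i}(q_0).
\]
Therefore $g_{\prec'}=q_0=g_\prec$.
\end{proof}

\begin{proposition}\label{p:local}
Let $g$ be a conjugator. For every active diagram $C$ on $B_R$ there are $m_C\in\ZZ$ and $a_C\in B_L$ such that $gv^{m_C}$ equals $a_C$ on $C$.
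\end{proposition}

\begin{proof}
Choose a left order extending $C$. By Lemma~\ref{l:ends}(ii), some conjugator $gv^{m_C}$ sends $1$ to an element $a_C\in B_L$ for this order. Let $\varphi(\prec)$ be the truth value of $(gv^{m_C})_\prec=a_C$. It depends only on the order on a finite ball. By Lemma~\ref{l:wall} it agrees on the sides of every wall whose base point induces $C$. By Lemma~\ref{l:connected} it is constant.
\end{proof}

\section{Conjugacy in free $\ell$-groups}\label{s:main}

It remains to bound the exponents $m_C$. They need not be close to one another, because $v$ may split into disjoint pieces whose powers can be chosen independently. We show that this is the only difficulty.

Call two active diagrams on $B_R$ \emph{linked} if some point in the support of $v$, in some $\Gamma$-chain, is compatible with both. Let $\mathcal A_1,\dots,\mathcal A_k$ be the classes of the equivalence relation generated by linking. In any $\Gamma$-chain, let $O_i$ be the set of points in the support of $v$ that are compatible with a member of $\mathcal A_i$. By \eqref{e:compat}, a point of the support is compatible only with active diagrams. So the support is the disjoint union of $O_1,\dots,O_k$.

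\begin{lemma}\label{l:pieces}
There are $v_1,\dots,v_k\in G\setminus\{1\}$ such that, in every $\Gamma$-chain, $v_i$ agrees with $v$ on $O_i$ and fixes all other points. In particular each $O_i$ is invariant under $v$, the $v_i$ commute, and $v=v_1\cdots v_k$.
\end{lemma}

\begin{proof}
Fix $i$. For a diagram $C$ on $B_R$, put $b_C=v_C$ if $C\in\mathcal A_i$, and $b_C=1$ otherwise.

In an action on $\RR$, the points compatible with a given diagram form a closed set. So the $O_j$ are relatively closed in the support of $v$, and each is a union of component intervals of that support. The map that agrees with $v$ on $O_i$ and is the identity elsewhere is therefore increasing. It sends a point $p$ inducing $C$ to $b_Cp$. By Lemma~\ref{l:interp}, some $v_i\in G$ equals $b_C$ on every $C$; clearly $v_i\neq1$.

Now let $p$ be a point of any $\Gamma$-chain, compatible with $C$. Then $vp=v_Cp$ and $v_ip=b_Cp$. If $vp=p$, this gives $v_ip=p$. Otherwise $C\in\mathcal A_i$ iff $p\in O_i$, and the claim follows.
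\end{proof}

\begin{lemma}\label{l:linked}
In Proposition~\ref{p:local}, if $C$ and $D$ are linked, then $|m_C-m_D|<|B_{R+K}|$.
\end{lemma}

\begin{proof}
Let $p$ be compatible with $C$ and $D$, with $vp\ne p$. These conditions depend only on the partial chain $B_Rp$. By Lemma~\ref{l:ext}(i) we may assume that the whole chain is obtained from $B_Rp$ by attaching branches. By \eqref{e:compat}, the points
\[
u^{m_C}gp=a_Cp\quad\text{and}\quad u^{m_D}gp=a_Dp
\]
lie in $B_Rp$. By Lemma~\ref{l:return}, all $u^mgp$ with $m$ between $m_C$ and $m_D$ lie in $B_{R+K}p$. They are distinct, since $ugp=gvp\ne gp$.
\end{proof}

Write $|w|=w\vee w^{-1}$ for $w\in G$, and put $v^\perp=\{w:|w|\wedge|v|=1\}$. This is the subgroup of elements that fix the support of $v$ pointwise in every $\Gamma$-chain. Its members commute with $v$ and with each $v_i$. Let $V$ be the group generated by $v_1,\dots,v_k$, and put
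\[
E=|B_R|!\cdot|B_{R+K}|,\qquad \beta=|B_{R+\rho E}|^2 .
\]

\begin{proposition}\label{p:coset}
If $g$ is a conjugator, then the coset $gVv^\perp$ consists of conjugators and contains an element of radius at most $\beta$.
\end{proposition}

\begin{proof}
The first statement holds because the group $Vv^\perp$ centralizes $v$.

Choose $C_i\in\mathcal A_i$ and put $n_i=m_{C_i}$. There are at most $|B_R|!$ diagrams on $B_R$, so Lemma~\ref{l:linked} gives $|n_i-m_C|\le E$ for all $C\in\mathcal A_i$. Let $h=gv_1^{n_1}\cdots v_k^{n_k}$. If $\prec$ extends $C\in\mathcal A_i$, then the point $1$ lies in $O_i$, so
\[
h_\prec=(gv^{n_i})_\prec=(u^{n_i-m_C}gv^{m_C})_\prec=(u^{n_i-m_C}a_C)_\prec .
\]
The element $u^{n_i-m_C}a_C$ has radius at most $n=R+\rho E$. Hence $h$ equals a member of $B_n$ on each active diagram on $B_n$.

Since $h$ is increasing in every action, Lemma~\ref{l:interp} applies to these diagrams. It gives an element $h'$ of radius at most $\beta$ with the same values on them. By \eqref{e:compat}, $h$ and $h'$ agree on the support of $v$ in every $\Gamma$-chain. So $h^{-1}h'\in v^\perp$.
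\end{proof}

\begin{theorem}\label{t:main}
The conjugacy problem for free $\ell$-groups is decidable. More precisely, conjugate elements of $G$ of radius at most $\rho$ are conjugate by an element of radius at most $\beta$.
\end{theorem}

\begin{proof}
The bound is trivial if $v=1$, and otherwise follows from Proposition~\ref{p:coset}. The number $\beta$ is computable from $\rho$ and $|X|$. So we can list the finitely many joins of meets of elements of $B_\beta$, and test $gv=ug$ for each by the solution of the word problem.

In a free $\ell$-group of infinite rank, choose a finite nonempty set $X$ of generators containing those that occur in $u$ and $v$. The retraction that sends all other generators to $1$ carries any conjugator to a conjugator in $G$.
\end{proof}

\section{An application to centralizers}\label{s:cent}

Taking $u=v$ in Proposition~\ref{p:coset} describes all the elements that commute with $v$.

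\begin{theorem}\label{t:cent}
For every $v\in G\setminus\{1\}$ there are $z_1,\dots,z_k\ne1$, with $|z_i|\wedge|z_j|=1$ for $i\ne j$, such that $v$ is a product of positive powers of the $z_i$ and the centralizer of $v$ is
\[
z_1^{\ZZ}\times\dots\times z_k^{\ZZ}\times v^\perp .
\]
\end{theorem}

\begin{proof}
Let $H$ be the centralizer. By Proposition~\ref{p:coset}, $Vv^\perp$ has finite index in $H$. So for $g\in H$ there are $N\ge1$ and integers $n_i$ with $g^N\in v_1^{n_1}\cdots v_k^{n_k}v^\perp$.

Consider an action on $\RR$. The element $g$ permutes the component intervals of the support of $v$, preserving their order. Since $g^N$ preserves each interval, so does $g$. For $p\in O_i$, the point $gp$ lies between $p$ and $g^Np=v_i^{n_i}p$. Thus, for $n\ge|n_i|$, the element
\[
g_i=(g\wedge|v_i|^n)\vee|v_i|^{-n}
\]
agrees with $g$ on $O_i$ and fixes all other points. Actions on $\RR$ separate the elements of $G$, so $g_i\in H$ and $(g_1\cdots g_k)^{-1}g\in v^\perp$.

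It follows that $H=H_1\times\dots\times H_k\times v^\perp$, where $H_i$ consists of the members of $H$ whose support lies in $O_i$ in every action on $\RR$. The infinite cyclic group $v_i^{\ZZ}$ has finite index in $H_i$. Since $\ell$-groups are torsion-free, and a torsion-free virtually cyclic group is cyclic, $H_i$ is infinite cyclic. Let $z_i$ be the generator of which $v_i$ is a positive power.
\end{proof}

\begin{corollary}
In a free $\ell$-group, $f^n=g^n$ with $n\ge1$ implies $f=g$.
\end{corollary}

\begin{proof}
We may assume that the rank is finite and that $v=f^n\ne1$. Both $f$ and $g$ commute with $v$ and have the same support as $v$. So they lie in the free abelian group $z_1^\ZZ\times\dots\times z_k^\ZZ$.
\end{proof}

\section{Admissibility in varieties of $\ell$-pregroups}\label{s:adm}

A quasi-equation is \emph{admissible} in a variety if it holds in the free algebra of countably infinite rank. We begin by identifying the admissible quasi-equations of $\DLP$.

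Let $\mathbf F(\ZZ)$ be the $\ell$-pregroup of order-preserving finite-to-one maps on $\ZZ$, under composition and the pointwise order. In it $f^\ell(q)=\min\{p:q\le f(p)\}$, and $f^r$ is given dually. Write $f^{[j]}=f^{\ell^{2j}}$ and $f^{[-j]}=f^{r^{2j}}$ for $j\ge0$. Then $f^{[j]}(q)=f(q-j)+j$ for all $j\in\ZZ$ \cite{GG2}. For $P\subseteq\ZZ$, let $c_P$ send $q$ to $q+1$ if $q\in P$, and fix $q$ otherwise.

The maps of finite support form a subalgebra $\Ffs$. It generates the variety $\DLP$ \cite[Corollary~4.2]{GG1}. By a result of Gallardo, it is itself generated by $\mathbf c=c_{\{0\}}$; see \cite[Lemma~2.2]{GS2}. The next proof uses the term $\delta$ of \cite[Section~6]{GS2} and a uniform version of the simulation argument of that paper.

\begin{proposition}\label{p:fs}
A free distributive $\ell$-pregroup of rank at least one satisfies the same quasi-equations as $\Ffs$.
\end{proposition}

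\begin{proof}
The free algebra embeds in a power of $\Ffs$, which gives one direction. Conversely, suppose that a quasi-equation fails in $\Ffs$. After substituting terms, we may assume that it has one variable and fails at $\mathbf c$.

Let $\delta(x)=1\vee x^{\ell\ell\ell}x$. For $f\in\mathbf F(\ZZ)$ we have $f^{\ell\ell\ell}f(q)=f^\ell(f(q)-1)+1\le q+1$, with equality iff $f(q)-f(q-1)\ge2$. So $\delta(f)$ has the form $c_P$, and $\delta(\mathbf c)=\mathbf c$. Also $1\vee c_Q^\ell c_P=c_{P\setminus Q}$ and $c_P^{[j]}=c_{P+j}$. Hence the term
\[
\kappa_J(x)=1\vee\bigwedge_{0<|j|\le J}(\delta(x)^{[j]})^\ell\,\delta(x)
\]
sends each $f$ to a map $c_P$ in which distinct points of $P$ are more than $J$ apart. It sends $\mathbf c$ to itself.

For each term $\tau(x)$ there is $n\ge1$ such that, for all $P$ and $q$, the number $\tau(c_P)(q)-q$ lies in $[-n,n]$ and depends only on $(P-q)\cap[-n,n]$. This follows by induction on $\tau$. For the unary operations, note that if $f$ moves no point by more than $n$, then $f^\ell(q)$ and $f^r(q)$ lie in $[q-n,q+n]$ and are determined by $f$ on that interval.

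Choose one $n$ for all terms in the premises, and let $J=2n$. If the points of $P$ are more than $J$ apart, then each set $(P-q)\cap[-n,n]$ has at most one element, so it also occurs for $P=\{0\}$. The premises therefore hold at $c_P$. Thus substituting $\kappa_J(x)$ for $x$ turns them into identities of $\Ffs$, hence of $\DLP$. The conclusion does not become an identity, since $\kappa_J(\mathbf c)=\mathbf c$.
\end{proof}

We now encode computations. Let $M$ be a deterministic Turing machine with a one-way infinite tape, started on the first cell of a blank tape. Assume that it never leaves the tape and can halt only on the first cell. The halting problem for such machines is undecidable.

A \emph{cell symbol} is a tape symbol, possibly together with a state marking the head. It is \emph{halting} if it carries a halting state. The blank symbol is $\square$. The configuration after $n$ steps is a word $w_n$ with positions $0,\dots,n+3$, consisting of $n+2$ cell symbols between end markers $\lhd$ and $\rhd$. There is a function $\lambda$, computable from $M$, with the following property. If $M$ has not halted, then $w_{n+1}$ is obtained from $w_n$ by replacing each cell symbol $a$, with neighbours $a'$ and $a''$, by $\lambda(a',a,a'')$, and replacing $\rhd$ by $\square\rhd$.

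The \emph{colours} are the cell symbols, the end markers, and three new symbols $*,0,1$. A \emph{model} consists of a chain, an order automorphism $t$, a self-map $s$, and a subset $P_i$ for each colour $i$, such that for all points $q$ and $\varepsilon\in\{0,1\}$:
\begin{enumerate}[label=(R\arabic*)]
\item if $q\in P_*$, then $t^jq\in P_{w_0(j)}$ for $0\le j\le3$;
\item if $q\in P_\lhd$ and $tq\in P_a$ for a non-halting cell symbol $a$, then $q\in P_0$;
\item if $q\in P_\varepsilon\cap P_a$, where $a$ is $\lhd$ or a cell symbol, then $tq\in P_{1-\varepsilon}$;
\item if $q\in P_\varepsilon\cap P_a$ for a cell symbol $a$, and $t^{-1}q\in P_{a'}$, $tq\in P_{a''}$ for cell symbols or end markers $a',a''$, then $sq\in P_{\lambda(a',a,a'')}$;
\item if $q\in P_\varepsilon\cap P_\lhd$, then $sq\in P_\lhd$;
\item if $q\in P_\varepsilon\cap P_\rhd$, then $sq\in P_\square$ and $tsq\in P_\rhd$;
\item if $q\in P_\varepsilon$, then $stq=tsq$;
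\item $P_0\cap P_1=\emptyset$.
\end{enumerate}

\begin{lemma}\label{l:model}\hfill
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $M$ halts, there is a model on $\ZZ$ with $tq=q+1$, $sq=q+N$ for some $N>0$, all $P_i$ finite, and $P_*=\{0\}$.
\item If $M$ does not halt, then $P_*=\emptyset$ in every model in which $P_0$ is a finite union of intervals.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $M$ halts after $T$ steps, and put $N=T+5$. For $n\le T$ and $0\le j\le n+3$, give $nN+j$ the colour $w_n(j)$. If $n<T$, give it also the colour $j\bmod2$. Give $0$ the colour $*$. The rules hold by the description of $w_{n+1}$; note that (R2) does not apply to the last configuration.

(ii) Suppose that $p\in P_*$. We show by induction on $n$ that $t^js^np\in P_{w_n(j)}$ for $0\le j\le n+3$. For $n=0$ this is (R1). Given it for $n$, rules (R2) and (R3) give $t^js^np\in P_{j\bmod2}$ for the same $j$. Then $st^js^np=t^js^{n+1}p$ by (R7), and (R4)--(R6) give the statement for $n+1$.

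So there are arbitrarily long monotone sequences alternating between the disjoint sets $P_0$ and $P_1$. This is impossible if $P_0$ is a finite union of intervals.
\end{proof}

We translate the rules into a finite set $\Sigma_M$ of inequalities, and hence of equations, in variables $s$ and $e_i$, one for each colour. There are two versions, which differ in the meaning of an operation $\theta$. In the \emph{group version}, $\theta(f)=t^{-1}ft$, where $t$ is a further variable. In the \emph{pregroup version}, $\theta^m(f)=f^{[-m]}$. In $\mathbf F(\ZZ)$ this again gives $\theta(f)=t^{-1}ft$, with $t$ the successor map.

Each instance of (R1)--(R6), taken with a single conclusion, has premises of the form $t^{m_\nu}q\in P_{i_\nu}$. Put $d=\bigwedge_\nu\theta^{m_\nu}(e_{i_\nu})$, and include in $\Sigma_M$ the inequality
\begin{align*}
d&\le\theta^m(e_j)&&\text{if the conclusion is }t^mq\in P_j,\\
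sd&\le\theta^m(e_j)\,s&&\text{if the conclusion is }t^msq\in P_j.
\end{align*}
Finally, for all colours $i$ and $\varepsilon\in\{0,1\}$, include
\begin{equation}\label{e:rest}
1\le e_i,\qquad e_\varepsilon\wedge\bigl(s^\ell\theta(s)\vee\theta(s)^\ell s\bigr)\le1,\qquad e_0\wedge e_1\le1 .
\end{equation}

\begin{lemma}\label{l:sound}
If $M$ does not halt, then $e_*=1$ in every solution of the group version of $\Sigma_M$ in a free $\ell$-group, and in every solution of the pregroup version in $\Ffs$.
\end{lemma}

\begin{proof}
In the group case it suffices, by Section~\ref{s:prelim}, to consider solutions by piecewise linear automorphisms of $\RR$ with finitely many pieces. In both cases, then, the support $P_i$ of $e_i$ is a finite union of intervals. We check that these supports form a model.

Since $f^\ell h(q)\le q$ iff $h(q)\le f(q)$, the inequalities \eqref{e:rest} give (R7) and (R8). The support of $\theta^m(e_i)$ is $\{q:t^mq\in P_i\}$, so the premises of a rule hold at $q$ iff $dq>q$. This gives (R1)--(R3).

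For (R4)--(R6), suppose that $dq>q$. Then $sdq>sq$. In the group case this holds because $s$ is injective. On $\ZZ$ it holds because $q\in P_\varepsilon$, so that $s(q+1)=sq+1$ by (R7). Hence $\theta^m(e_j)$ moves $sq$, as required. Lemma~\ref{l:model}(ii) now gives $P_*=\emptyset$.
\end{proof}

\begin{lemma}\label{l:complete}
Suppose that $M$ halts.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The pregroup version of $\Sigma_M$ has a solution in $\Ffs$ with $e_*\ne1$.
\item The group version has a solution in the free $\ell$-group on $x,y$ such that $e_*$ does not commute with one of its conjugates.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the model of Lemma~\ref{l:model}(i). Choose $J$ so that $[-J,J]$ contains all the sets $P_i+m$ with $|m|\le N+3$.

(i) Let $e_i=c_{P_i}$, and let $s\in\Ffs$ agree with $q\mapsto q+N$ on $[-J,J]$. The inequalities \eqref{e:rest} hold. If the premises of a rule hold at $q$, both sides of its inequality send $q$ to $q+1$, or both send it to $q+N+1$. At every other point $dq=q$, and the inequality follows from $e_j\ge1$.

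(ii) Put $y_j=x^jyx^{-j}$ and
\[
b=1\vee\bigwedge_{0<|j|\le2J}y_j^{-1}y .
\]
In any action, $x^ibx^{-i}$ moves $q$ iff $y_iq>y_{i+j}q$ whenever $0<|j|\le2J$. So these conjugates, for $|i|\le J$, have pairwise disjoint supports. By distributivity, the map
\[
P\mapsto b_P=1\vee\bigvee_{i\in P}x^ibx^{-i}
\]
is a lattice homomorphism on the subsets of $[-J,J]$.

Let $t=x$, $s=x^N$ and $e_i=b_{P_i}$. Then $\theta(s)=s$, and $\theta^m(e_i)=b_{P_i-m}$ for $|m|\le N+3$. The inequality $sd\le\theta^m(e_j)s$ is equivalent to $d\le\theta^{m+N}(e_j)$. Thus \eqref{e:rest} holds, and every other member of $\Sigma_M$ follows from the corresponding inclusion of sets in the model.

Here $e_*=b$. Let $n=2J+1$ and $z=y_{-n}$. Let $x$ act on $\RR$ as $q\mapsto q+1$, and let $y$ act as an automorphism above the identity with support in $(0,1)\cup(n,n+1)$. Both $b$ and $z$ preserve $(0,1)$. There $b$ agrees with $y$, while $z$ is a translated copy of $y$ on $(n,n+1)$. These restrictions can be chosen independently. Choose them so that, within $(0,1)$, the supports of $b$ and $z^{-1}bz$ are overlapping intervals, neither containing the other. Then $b$ and $z^{-1}bz$ do not commute.
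\end{proof}

For the periodic varieties we need two known facts about an $n$-periodic $\ell$-pregroup $\mathbf A$. First, its invertible elements form a subalgebra, which is an $\ell$-group and contains $\sigma_n(a)=a^{[0]}\wedge\dots\wedge a^{[n-1]}$ for every $a$ \cite{GS1}. Second, $\mathbf A$ has a faithful representation by maps
\[
f(i,m)=(\widetilde f(i),\overline f_i(m))
\]
on a lexicographic product $I\times\ZZ$. Here each $\overline f_i$ lies in $\mathbf F(\ZZ)$, and $f\mapsto\widetilde f$ is a homomorphism to the $\ell$-group of automorphisms of the chain $I$ \cite{GG2}.

\begin{theorem}\label{t:adm}
Let $\mathsf V$ be $\DLP$, or a variety with $\LG\subseteq\mathsf V\subseteq\LP_n$ for some $n$. Then admissibility in $\mathsf V$ is undecidable. Moreover, every free algebra of\/ $\mathsf V$ of rank at least two has an undecidable quasi-equational theory, and hence undecidable universal and first-order theories.
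\end{theorem}

\begin{proof}
Let $\mathbf A$ be such a free algebra. We compute from $M$ a quasi-equation that holds in $\mathbf A$ iff $M$ does not halt.

For $\DLP$, take the pregroup version of $\Sigma_M$ as the premises and $e_*\approx1$ as the conclusion. Then apply Lemmas~\ref{l:sound} and~\ref{l:complete}(i) and Proposition~\ref{p:fs}.

Now let $\LG\subseteq\mathsf V\subseteq\LP_n$, and let $z$ be a new variable. As premises take the group version of $\Sigma_M$, with $t^\ell$ for $t^{-1}$, together with $f^\ell\approx f^r$ for every variable $f$, including $z$. The latter equations say that the variables are invertible. The conclusion states that $e_*$ commutes with $z^\ell e_*z$.

Let $\pi$ be the canonical homomorphism from $\mathbf A$ onto the free $\ell$-group on the same generators. Sending each generator $x$ to $\sigma_n(x)$ defines a homomorphism in the other direction that is a section of $\pi$. So the free $\ell$-group embeds in $\mathbf A$. If $M$ halts, the quasi-equation therefore fails in $\mathbf A$ by Lemma~\ref{l:complete}(ii).

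Suppose that $M$ does not halt, and consider a solution of the premises in $\mathbf A$. By Lemma~\ref{l:sound}, $\pi$ sends $e_*$, and hence also $z^\ell e_*z$, to $1$. Represent $\mathbf A$ on $I\times\ZZ$ as above. The homomorphism $f\mapsto\widetilde f$ takes values in an $\ell$-group, so it factors through $\pi$. Hence $e_*$ and $z^\ell e_*z$ preserve each copy of $\ZZ$. Being invertible, they act on each copy by translations, so they commute.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} A.~K. Arora and S.~H. McCleary, Centralizers in free lattice-ordered groups, \emph{Houston J. Math.} 12 (1986).

\bibitem{Ch} A.~V. Chagrov, A decidable modal logic with the undecidable admissibility problem for inference rules, \emph{Algebra and Logic} 31 (1992).

\bibitem{Co} P. Conrad, Free lattice-ordered groups, \emph{J. Algebra} 16 (1970).

\bibitem{GG1} N. Galatos and I.~A. Gallardo, Distributive $\ell$-pregroups: generation and decidability, \emph{J. Algebra} 648 (2024); arXiv:2310.13175.

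\bibitem{GG2} N. Galatos and I.~A. Gallardo, Generation and decidability for periodic $\ell$-pregroups, arXiv:2403.05099.

\bibitem{GJ} N. Galatos and P. Jipsen, Periodic lattice-ordered pregroups are distributive, \emph{Algebra Universalis} 68 (2012).

\bibitem{GS1} N. Galatos and S. Santschi, Axiomatizing small varieties of periodic $\ell$-pregroups, arXiv:2503.18660.

\bibitem{GS2} N. Galatos and S. Santschi, Proper varieties of distributive $\ell$-pregroups are periodic, arXiv:2610.16775.

\bibitem{GlGu} A.~M.~W. Glass and Y. Gurevich, The word problem for lattice-ordered groups, \emph{Trans. Amer. Math. Soc.} 280 (1983).

\bibitem{GMP} A.~M.~W. Glass, A. Macintyre and F. Point, Free abelian lattice-ordered groups, \emph{Ann. Pure Appl. Logic} 134 (2005).

\bibitem{Ho} W.~C. Holland, The lattice-ordered group of automorphisms of an ordered set, \emph{Michigan Math. J.} 10 (1963).

\bibitem{HM} W.~C. Holland and S.~H. McCleary, Solvability of the word problem in free lattice-ordered groups, \emph{Houston J. Math.} 5 (1979).

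\bibitem{KM} M. Kassabov and F. Matucci, The simultaneous conjugacy problem in groups of piecewise linear functions, \emph{Groups Geom. Dyn.} 6 (2012).

\bibitem{Ma} G.~S. Makanin, Decidability of the universal and positive theories of a free group, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 48 (1984).

\bibitem{Mc} S.~H. McCleary, Free lattice-ordered groups, in \emph{Lattice-Ordered Groups: Advances and Techniques}, Kluwer, 1989.

\bibitem{WZ} F. Wolter and M. Zakharyaschev, Undecidability of the unification and admissibility problems for modal and description logics, \emph{ACM Trans. Comput. Log.} 9 (2008).

\end{thebibliography}

\end{document}
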